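\documentclass{article}
\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title{Fibring closed 3-braids by cubic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ni and Stoimenow determined which closed 3-braids are fibred. In
particular, a nontrivial closed 3-braid is at most one half twist away
from a fibred link. We give a short proof of this classification, in
which the fibration is written down as the argument of a loop of cubic
polynomials.
\end{abstract}

\section{Introduction}

An oriented link in $S^3$ is {\it fibred} if its complement is a bundle
over the circle whose fibres are interiors of Seifert surfaces of the
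link. Stallings \cite{St} showed that closures of homogeneous braids are
fibred. For braids on three strands the complete answer is known. It was
found by Ni \cite{Ni}, and independently by Stoimenow \cite{S} with the
help of Hirasawa and Murasugi. Our purpose is to give a simple proof of
it, in Ni's formulation. The band generators $a_1,a_2,a_3$ and the term
``nondecreasing'' are recalled at the start of Section 2.

\begin{thm}[Ni]\label{main}
A closed 3-braid $L$ satisfies one and only one of the following:
\newline i) $L$ is the trivial link of three components;
\newline ii) $L$ is fibred;
\newline iii) up to mirror image, $L$ is the closure of a nonempty
nondecreasing positive word $P$, which is either a power of some $a_j$,
or has first letter $a_1$ and last letter $a_3$.

In case iii), one half twist, of either sign, can be added to the diagram
of $P$ so that the closure becomes fibred.
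\end{thm}

Both original proofs start from Xu's normal form \cite{Xu} and simplify a
Seifert surface inductively. Ni uses Hopf deplumbing and Gabai's disk
decompositions to reach a finite list of surfaces, which are then checked
separately, and he recognizes the nonfibred links by their knot Floer
homology. Stoimenow's induction relies on an infinite family of surfaces,
treated by Hirasawa and Murasugi with Murasugi sums. One can also deduce
the classification from the computation in \cite{Ni} and the much deeper
fact that knot Floer homology detects fibredness \cite{Ni2}.

We will not manipulate any surface. Apart from two families of periodic
braids, every 3-braid is conjugate to $d$ full twists times a word with
$p$ letters $\sigma_1$ and $q$ letters $\sigma_2^{-1}$. We realize this
braid by the roots of a loop of cubics whose two critical values have
arguments $(3d+p)\varphi$ and $(3d-q)\varphi+\pi$, for one increasing
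function $\varphi$. The argument of the cubic is then a fibration as soon
as
$$(3d+p)(3d-q)\ne0.$$
A one-line identity shows that the braids for which this product vanishes
are those of case iii). This much needs only Ehresmann's fibration
theorem. To see that the cases do not overlap, we use the Alexander
polynomial and Bennequin's inequality.

\begin{rem}
Fibring a closed braid by the argument of a polynomial is an established
method. For homogeneous braids it goes back to Rudolph \cite{R}, and it
has been developed by Bode \cite{B1,B2} under the name of P-fibered
braids. Lemma~\ref{criterion} is the criterion used in \cite{B1}, and the
idea of moving the constant term around the critical values, as in
Lemma~\ref{eight}, can be found in \cite{BH}. Bode's theorem on adding
full twists \cite{B1} covers the range $(3d+p)(3d-q)>0$. In \cite{B2} he
shows that a link of braid index at most 3, if it is assumed to be fibred,
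is the closure of a P-fibered braid. What we add is the choice of rotation
in Proposition~\ref{fibred}. It works whatever the signs of the two
factors are, and so it yields the classification itself. We prove
everything we need from this method.
\end{rem}

Section 2 contains the algebra of 3-braids, and the proof that the links
in case iii) are not fibred. The fibrations are constructed in Section 3.

\section{Normal forms and Alexander polynomials of closed 3-braids}

We first locate the words of case iii) in Murasugi's list of conjugacy
classes. Their Alexander polynomials are then easy to examine.

\begin{notation}
Let $\sigma_1,\sigma_2$ be the Artin generators of $B_3$, viewed as
counterclockwise exchanges of adjacent points among three points of
$\mathbb R\subset\mathbb C$. Put
$$\alpha=\sigma_2\sigma_1,\qquad
\Delta=\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2.$$
The full twist $\Delta^2=\alpha^3$ is central. The band generators are
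$a_1=\sigma_1$, $a_2=\sigma_2$ and $a_3=\sigma_2\sigma_1\sigma_2^{-1}$,
with subscripts read modulo 3. They satisfy $a_{j+1}a_j=\alpha$ for all
$j$. Hence $a_j\alpha=a_ja_{j+2}a_{j+1}=\alpha a_{j+1}$, which gives
$a_j=\alpha^{1-j}\sigma_1\alpha^{j-1}$.
\end{notation}

\begin{defn}
A positive word in $a_1,a_2,a_3$ is {\it nondecreasing} if the letter
after an $a_j$ is always $a_j$ or $a_{j+1}$. The words $P$ in case iii) of
Theorem~\ref{main} will be called {\it exceptional}. Thus they are the
words
$$a_j^k\quad(k\ge1)\qquad\text{and}\qquad
a_1^{k_1}a_2^{k_2}\cdots a_{3d}^{k_{3d}}\quad(d\ge1,\ \text{all }k_j\ge1).$$
\end{defn}

\begin{defn}
A {\it standard braid} is an expression $\Delta^{2d}w$, where
$d\in\mathbb Z$ and $w$ is a nonempty word consisting of $p\ge0$ letters
$\sigma_1$ and $q\ge0$ letters $\sigma_2^{-1}$. We write $\ell=p+q$, and
call
$$m=3d+p,\qquad n=3d-q$$
the {\it weights}. Note that $m-n=\ell>0$, and that $m+n$ is the exponent
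sum.
\end{defn}

\begin{lem}[Murasugi \cite{M}]\label{normal}
Each 3-braid is conjugate to a power of $\alpha$, a power of $\Delta$, or
a standard braid.
\end{lem}
\begin{proof}
Work modulo the full twist. Then $\Delta^2=\alpha^3=1$,
$\sigma_1=\Delta\alpha^{-1}$ and $\sigma_2^{-1}=\Delta\alpha$. Take a
shortest word in $\Delta,\alpha,\alpha^{-1}$ representing the given
conjugacy class. Either it has at most one letter, or it alternates
cyclically between $\Delta$ and $\alpha^{\pm1}$. In the second case it is,
after a cyclic permutation, a nonempty word in $\sigma_1$ and
$\sigma_2^{-1}$. Now restore the full twists.
\end{proof}

\begin{lem}\label{dictionary}
Up to conjugacy, the exceptional words are exactly the standard braids
with $n=0$.
\end{lem}
\begin{proof}
The condition $n=0$ says $q=3d$. For $d=0$ we get the braids $\sigma_1^p$,
and each $a_j$ is conjugate to $\sigma_1$. For $d\ge1$, the relations
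$a_j=\alpha^{1-j}\sigma_1\alpha^{j-1}$ and
$\sigma_1\alpha^{-1}=\sigma_2^{-1}$ give
\begin{equation}\label{identity}
a_1^{k_1}a_2^{k_2}\cdots a_{3d}^{k_{3d}}
=\Big(\prod_{j=1}^{3d}\sigma_1^{k_j}\alpha^{-1}\Big)\alpha^{3d}
=\Delta^{2d}\prod_{j=1}^{3d}\sigma_1^{k_j-1}\sigma_2^{-1}.
\end{equation}
Up to cyclic permutation, the last product runs over all words $w$ with
$q=3d$.
\end{proof}

We need three classical facts. Let $L$ be the closure of $\beta\in B_3$,
and let $V$ be a Seifert matrix of $L$. Then $A_L(s)=\det(V+sV^T)$ is the
Alexander polynomial evaluated at $-s$. It is defined up to a factor
$\pm s^k$.

\begin{itemize}
\item[(A)] (Burau's formula, see \cite[Chapter 3]{KT}.) Up to such a
factor, $\det(I-\rho(\beta))=(1-s+s^2)A_L(s)$, where $\rho$ is the
representation given by
$$\rho(\sigma_1)=\begin{pmatrix}s&1\\0&1\end{pmatrix},\qquad
\rho(\sigma_2)=\begin{pmatrix}1&0\\-s&s\end{pmatrix}.$$
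\item[(B)] (See \cite[Chapter 10]{Ro}.) If $L$ is fibred with fibre $F$,
then the Seifert matrix of $F$ is unimodular. So $A_L$ has extreme
coefficients $\pm1$, and its span (highest exponent minus lowest exponent)
is $1-\chi(F)$.
\item[(C)] (Bennequin's inequality \cite{Be}.) If $\beta$ has exponent sum
$e$, then $\chi(F)\le3-e$ for every Seifert surface $F$ of $L$.
\end{itemize}

\begin{prop}\label{nonfibred}
The closure $L$ of a standard braid $\beta=\Delta^{2d}w$ with $n=0$ is
neither fibred nor the trivial link of three components.
\end{prop}
\begin{proof}
The exponent sum of $\beta$ is $\ell>0$. If $L$ has three components, this
is twice the sum of their pairwise linking numbers, so $L$ is not trivial.

We have $\rho(\alpha)=\left(\begin{smallmatrix}s&1\\-s^2&0
\end{smallmatrix}\right)$, whose cube is $-s^3I$. Since $q=3d$, it follows
that $\rho(\beta)=(-1)^dM$, where $M=s^q\rho(w)$ is a product of $\ell$
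factors, each equal to
$$\rho(\sigma_1)=\begin{pmatrix}s&1\\0&1\end{pmatrix}
\qquad\text{or}\qquad
s\rho(\sigma_2^{-1})=\begin{pmatrix}s&0\\s&1\end{pmatrix}.$$
At $s=0$ both are upper triangular with diagonal $(0,1)$. Therefore
$$D(s)=\det(I-\rho(\beta))=1-(-1)^d\operatorname{tr}M+s^\ell$$
is a polynomial of degree at most $\ell$, and $D(0)=1-(-1)^d$ is even.

Suppose $L$ is fibred with fibre $F$. By (A), (B) and (C), $D$ has extreme
coefficients $\pm1$ and span $3-\chi(F)\ge\ell$. This forces $D(0)=\pm1$,
a contradiction.
\end{proof}

\begin{rem}
Stoimenow \cite{S} also excludes these links by the Alexander polynomial.
Translations of positive band words into Murasugi's form, such as
\eqref{identity}, appear in \cite{BBG}.
\end{rem}

\section{Proof of the main theorem}

\begin{lem}\label{criterion}
Let $f(z,t)=z^3+u(t)z+v(t)$, where $u,v\colon\mathbb R\to\mathbb C$ are
smooth and $2\pi$-periodic. Suppose the critical points of $f(\cdot,t)$
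are given by smooth functions $z_1(t),z_2(t)$ on $\mathbb R$. Suppose also
that each critical value $f(z_j(t),t)$ is never zero, and that its
argument has nowhere vanishing derivative. Then, for $0\le t\le2\pi$, the
roots of $f(\cdot,t)$ trace a braid whose closure $L$ is fibred.
\end{lem}
\begin{proof}
The roots are simple because the critical values are nonzero. Regard $S^3$
as the unit sphere in $\mathbb C^2$ with coordinates $(x,y)$, and put
$\lambda=e^{-1/|y|}$. The map $(x,y)\mapsto(z,t)=(x/\lambda,\arg y)$
identifies the complement of the axis $\{y=0\}$ with
$\mathbb C\times S^1$. As $\lambda$ vanishes to infinite order at $y=0$,
the function
$$G=\lambda^3f=x^3+\lambda^2u(\arg y)\,x+\lambda^3v(\arg y)$$
extends smoothly to $S^3$, with $G=x^3$ on the axis. Its zero set is $L$,
and $0$ is a regular value since the roots are simple.

We claim that $\arg G\colon S^3\setminus L\to S^1$ has no critical point.
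Along the axis it is $3\arg x$, and off the axis it is $\arg f$. Where
$\partial f/\partial z\ne0$, it is a submersion already in the variable
$z$. At a point $(z_j(t),t)$, the chain rule gives
$$\frac{\partial\arg f}{\partial t}=\frac{d}{dt}\arg f(z_j(t),t)\ne0.$$
This proves the claim.

For small $\varepsilon$, the set $\{|G|\le\varepsilon\}$ is a product
$L\times D^2$ on which $G$ is the projection to the disk. So $\arg G$ is a
submersion on the compact manifold $\{|G|\ge\varepsilon\}$ and on its
boundary. By Ehresmann's theorem it is a fibration, and the fibres extend
radially to surfaces bounded by $L$. Since $f$ is holomorphic in $z$,
$\arg G$ increases counterclockwise around every strand. Hence the fibres
can be oriented so as to induce the braid orientation on $L$.
\end{proof}

\begin{lem}\label{eight}
Let $w$ be a nonempty word with $p$ letters $\sigma_1$ and $q$ letters
$\sigma_2^{-1}$. There is a smooth $2\pi$-periodic function
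$c\colon\mathbb R\to\mathbb C\setminus\{\pm1\}$ such that, over one
period,
\newline a) the roots of $z^3-3z-2c(t)$ trace $w$, up to conjugacy;
\newline b) $1-c$ and $1+c$ have winding numbers $p$ and $-q$ about $0$;
\newline c) the argument of $(1-c)/(1+c)$ has positive derivative.
\end{lem}
\begin{proof}
Divide $[0,2\pi]$ into $\ell=p+q$ equal intervals, one for each letter of
$w$. On these intervals put
$$c(t)=1-e^{i\ell t}\quad\text{for a letter }\sigma_1,\qquad
c(t)=e^{-i\ell t}-1\quad\text{for a letter }\sigma_2^{-1}.$$
Thus $c$ runs on a figure eight, going counterclockwise about $1$ or
clockwise about $-1$. This gives b).

For $c=0$ the roots are $-\sqrt3,0,\sqrt3$. As $c$ increases along the
real axis to $1$, they stay real and the first two collide at $-1$. Near
$c=1$ these two roots are $-1\pm\sqrt{2(1-c)/3}+O(|1-c|)$. So the
counterclockwise loop about $1$ produces $\sigma_1$. By the symmetry
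$(z,c)\mapsto(-z,-c)$, the clockwise loop about $-1$ produces
$\sigma_2^{-1}$. This gives a).

On intervals of both kinds we have
$$\frac{1-c}{1+c}=\frac1{2e^{-i\ell t}-1}\qquad\text{or}\qquad
\frac{1-c}{1+c}=2e^{i\ell t}-1,$$
and the argument is that of $2e^{i\ell t}-1$ in either case. This point
moves counterclockwise on a circle enclosing $0$, which gives c).

Finally, $c$ is a $C^1$ loop, since $c=0$ and $c'=-i\ell$ at both ends of
each interval. Properties a), b), c) persist under a $C^1$-small
perturbation, so we may take $c$ smooth.
\end{proof}

\begin{prop}\label{fibred}
The closure of a standard braid $\Delta^{2d}w$ with $mn\ne0$ is fibred. So
are the closures of $\alpha^k$ and $\Delta^k$ for $k\ne0$.
\end{prop}
\begin{proof}
Take $c$ from Lemma~\ref{eight}, and let
$\theta_1,\theta_2\colon\mathbb R\to\mathbb R$ be smooth arguments of
$1-c$ and $1+c$. Define
$$\varphi=\frac{\theta_1-\theta_2}{\ell},\qquad
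\psi=\frac{m\varphi-\theta_1}{3}.$$
By c), $\varphi'>0$. By b), over one period $\varphi$ increases by $2\pi$,
and $\psi$ changes by $2\pi(m-p)/3=2\pi d$. Since $m-\ell=n$, we have
\begin{equation}\label{arguments}
3\psi+\theta_1=m\varphi,\qquad 3\psi+\theta_2=n\varphi.
\end{equation}
Now consider the loop of cubics
$$f(z,t)=z^3-3e^{2i\psi(t)}z-2e^{3i\psi(t)}c(t).$$
Its roots are those of $z^3-3z-2c(t)$, rotated through the angle
$\psi(t)$. This rotation makes $d$ full turns, so the roots trace a
conjugate of $\Delta^{2d}w$. The critical points are $-e^{i\psi}$ and
$e^{i\psi}$, with critical values
$$2e^{3i\psi}(1-c)\qquad\text{and}\qquad-2e^{3i\psi}(1+c).$$
By \eqref{arguments}, their arguments are $m\varphi$ and $n\varphi+\pi$.
As $mn\ne0$ and $\varphi'>0$, Lemma~\ref{criterion} applies.

For $\alpha^k$ use $z^3-e^{ikt}$, whose roots form an equilateral triangle
turning through $2\pi k/3$. For $\Delta^k$ use $z^3-3e^{ikt}z$, whose
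roots lie on a line turning through $\pi k$. The critical values are
$-e^{ikt}$ and $\pm2e^{3ikt/2}$ respectively, so Lemma~\ref{criterion}
applies when $k\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{normal} and Proposition~\ref{fibred}, either $L$ is the
closure of the identity braid, or $L$ is fibred, or $L$ is the closure of
a standard braid with $mn=0$. Changing all crossings and then conjugating
by $\Delta$ interchanges $\sigma_1$ with $\sigma_2^{-1}$ and inverts
$\Delta$. So the mirror image of a closed standard braid with weights
$(m,n)$ is one with weights $(-n,-m)$. In the third case we may therefore
assume $n=0$, and Lemma~\ref{dictionary} gives iii).

Cases i) and ii) are disjoint by (B), since the trivial link of three
components has $A_L=0$. Both cases are preserved by taking mirror images,
so both are disjoint from iii) by Lemma~\ref{dictionary} and
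Proposition~\ref{nonfibred}.

It remains to add the half twist. Conjugation by $\alpha$ permutes the
$a_j$ cyclically, so we may assume that $P$ begins with $a_1$. We show
that both $Pa_2$ and $Pa_2^{-1}$ have fibred closure. If $P=a_1^k$, these
are the two Markov stabilizations of the 2-braid $\sigma_1^k$. They have
the same closure, and the second is standard with weights $(k,-1)$.
Otherwise $P$ equals the standard braid on the right of \eqref{identity},
which ends in $\sigma_2^{-1}$ and has weights $(m,0)$ with $m>0$.
Multiplying on the right by $a_2^{\pm1}$ deletes or repeats this last
letter, and gives a standard braid with weights $(m,\pm1)$. In every case
the closure is fibred by Proposition~\ref{fibred}.
\end{proof}

\end{document}
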